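# An algebraic classification of dilation groups up to coorbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ and Koch reduced the question of when two dilation groups have the same wavelet coorbit spaces to the question of when a certain map between them is a quasi-isometry. We answer the question algebraically, in every dimension. Each admissible dilation group has a canonical connected *core*, and two groups are coorbit equivalent exactly when their cores are equal. We give an explicit Lie algebra test for equivalence, describe every equivalence class, and determine the dilational symmetries of the spaces. The results extend to integrably admissible groups with finitely many components. For arbitrary integrably admissible groups we prove a bounded-distance criterion. As an application, distinct shearlet dilation groups are never coorbit equivalent, which corrects the classification of Führ and Koch.

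## 1. Introduction

### 1.1 Setting

Write $GL=GL(d,\mathbb R)$, and let $h\cdot\xi=h^{-\top}\xi$ be the dual action. An **admissible pair** $(H,O)$ consists of a closed subgroup $H\le GL$ and an open, conull, invariant set $O\subset\mathbb R^d$ such that:

- $H$ acts properly on $O$;
- $O=H\cdot C$ for some compact $C\subset O$.

In the language of [FvV], $H$ is *integrably admissible* with essential frequency support $O$. If the action on $O$ is transitive, $H$ is **irreducibly admissible**. These are the admissible groups of [FK].

In the irreducible case every open orbit meets the dense orbit $O$, so
$$O=\{\xi:\mathfrak h^\top\xi=\mathbb R^d\}.\tag{1}$$
This set is semialgebraic, so it has finitely many components. Each is an orbit of the identity component $H^0$. Since stabilizers are compact, *an irreducibly admissible group has finitely many components*.

An admissible pair defines coorbit (quasi-)norms on $L^2(\mathbb R^d)$, with values in $[0,\infty]$, for $0<p,q\le\infty$. They are recalled in Section 2. Two pairs are **coorbit equivalent** if their norms are equivalent for all $p,q$.

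### 1.2 Previous results

- Voigtlaender [Vo2] characterized equality of decomposition spaces by weak equivalence of coverings.
- Führ and Koch [FK, Theorem 4.17] treated irreducibly admissible groups whose stabilizers lie in the identity component. Two such groups are coorbit equivalent if and only if $O_1=O_2$ and the map $H_1\to H_2$ obtained from the orbit maps is a quasi-isometry of word metrics.
- Führ, van Velthoven and Voigtlaender [FvVV] extended the quasi-isometry criterion to "connectivity-respecting" integrably admissible groups. They also treated the case where one group contains the other.
- Führ and Raisi-Tousi [FRT] characterized the dilations preserving the coorbit spaces by a quasi-isometry condition, and algebraically for shearlet groups. They list as open whether the symmetry group of a covering is always closed.
- Explicit classifications are known for anisotropic Besov spaces [CF] and for irreducibly admissible groups in dimension two [AFJ]. A classification of shearlet dilation groups is stated in [FK, Theorem 5.9]; we correct it in Section 6.

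To my knowledge, the general criteria all leave a large-scale geometric condition to be decided for each pair of groups, and no general algebraic classification was known.

### 1.3 New results

Say that subgroups $G_1,G_2\le GL$ are **at bounded distance**, written $G_1\sim G_2$, if
$$G_1\subset G_2\Omega\quad\text{and}\quad G_2\subset G_1\Omega\qquad\text{for some compact }\Omega\subset GL.$$

**Theorem A.** *For arbitrary admissible pairs $(H_1,O_1)$ and $(H_2,O_2)$, the following are equivalent.*

*(a) The pairs are coorbit equivalent.*

*(b) Their norms are equivalent for one $(p,q)\ne(2,2)$.*

*(c) $O_1=O_2$ and $H_1\sim H_2$.*

No hypothesis on connectivity, stabilizers or compact generation is needed. The main work of the paper is to decide condition (c) algebraically.

Call a subalgebra of $\mathfrak{gl}(d,\mathbb R)$ **triangular** if it is upper triangular in some real basis. A **triangular group** is the connected group with such a Lie algebra. Put
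$$J(O)=\{g\in GL:g\cdot O=O\}.$$

Now suppose that $H$ has finitely many components. The **core** $H^\sharp$ of $(H,O)$ is the group generated by all triangular subgroups $T\le J(O)$ with $T\sim H$.

One such subgroup can be written down. For a real matrix $X$, let $X_e$ be the real matrix that acts as $i\operatorname{Im}\lambda$ on the generalized $\lambda$-eigenspace of $X$. Choose a Levi decomposition $\mathfrak h=\mathfrak s\ltimes\mathfrak r$, an Iwasawa decomposition $\mathfrak s=\mathfrak k+\mathfrak a+\mathfrak n$, and a Cartan subalgebra $\mathfrak c$ of $\mathfrak b=\mathfrak a+\mathfrak n+\mathfrak r$. We call
$$\mathfrak t=\{X-X_e:X\in\mathfrak c\}+[\mathfrak b,\mathfrak b]\tag{2}$$
a **shadow** of $\mathfrak h$. It is a triangular Lie algebra (Lemma 4.2). If $\mathfrak h$ is triangular, then $\mathfrak t=\mathfrak h$.

For a matrix Lie algebra $\mathfrak l$, let $\nu(\mathfrak l)$ be the number of negative squares of the quadratic form $\operatorname{tr}(X^2)$ on $\mathfrak l$.

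**Theorem B (classification).** *Consider admissible pairs whose groups have finitely many components. The core $H^\sharp$ is closed and connected, and $(H^\sharp,O)$ is an admissible pair coorbit equivalent to $(H,O)$.*

*Given two such pairs, let $\mathfrak t_1,\mathfrak t_2$ be any shadows, and let $\mathfrak l$ be the Lie algebra they generate. The following are equivalent.*

*(a) $(H_1,O_1)$ and $(H_2,O_2)$ are coorbit equivalent.*

*(b) $O_1=O_2$ and $H_1^\sharp=H_2^\sharp$.*

*(c) $O_1=O_2$ and $\dim\mathfrak t_1=\dim\mathfrak t_2=\dim\mathfrak l-\nu(\mathfrak l)$.*

*Two irreducibly admissible groups are coorbit equivalent if and only if $H_1^\sharp=H_2^\sharp$.*

For irreducibly admissible groups, (1) and (2) show that (c) is a finite algebraic test on $\mathfrak h_1$ and $\mathfrak h_2$.

Let $\mathcal S(H,O)$ be the group of those $g\in GL$ for which $f\mapsto f\circ g^{-1}$ preserves all the coorbit norms up to equivalence.

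**Theorem C (symmetries and equivalence classes).** *Let $(H,O)$ be an admissible pair, where $H$ has finitely many components.*

*(i) $\mathcal S(H,O)$ is the normalizer of $H^\sharp$ in $J(O)$. It is closed and has finitely many components. If $H$ is irreducibly admissible, it is the normalizer of $H^\sharp$ in $GL$, a real algebraic group.*

*(ii) There is an admissible pair $(H^{\max},O)$ with $H\le H^{\max}$ and the following property. An admissible pair $(H',O)$ is coorbit equivalent to $(H,O)$ if and only if $gH'g^{-1}$ is a cocompact subgroup of $H^{\max}$ for some $g\in\mathcal S(H,O)$.*

**Theorem D (rigidity).** *Let $(H,O)$ be as in Theorem C, with shadow $\mathfrak t$. If $\dim\mathfrak t=d$, or $\mathfrak t$ is nilpotent, or $d\le3$, then $H^\sharp=\exp\mathfrak t$. Consequently, for irreducibly admissible groups:*

*(i) two groups with triangular Lie algebras are coorbit equivalent if and only if they have the same identity component;*

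*(ii) two abelian groups, or any two groups in dimension $d\le3$, are coorbit equivalent if and only if they have the same shadow;*

*(iii) two generalized shearlet dilation groups are coorbit equivalent if and only if they are equal.*

The test-function argument in Section 2 follows the method of [Vo2]. The shadow is a linear version of the familiar removal of rotations from a solvable group [AG, GW]. Lemma 3.2 plays the role of the "bounded polynomials are constant" argument in [FK]. The central new step is Theorem 3.3. Standard structure theory of Lie groups is used as in [Kn].

### 1.4 Elementary properties of bounded distance

The relation $\sim$ is an equivalence relation and is preserved by simultaneous conjugation. By taking inverses, $\Omega$ may be written on the left instead. If $G_1,G_2$ lie in a closed subgroup $J$, then $\Omega$ may be replaced by $\Omega\cap J$.

The last remark applies to $J(O)$. This group is closed, because it consists of those $g$ for which $g$ and $g^{-1}$ both map the closed set $\mathbb R^d\setminus O$ into itself.

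## 2. Proof of Theorem A

### 2.1 The norms

Fix an admissible pair with $O=H\cdot C$. Choose a well-spread family $(h_i)$ in $H$. This means that the sets $h_iU$ cover $H$ for some compact $U\subset H$, and that the sets $h_iW$ are disjoint for some identity neighbourhood $W$.

Choose $0\le\chi\in C_c^\infty(O)$ equal to $1$ on $U\cdot C$. Put $Q=\operatorname{supp}\chi$ and
$$\varphi_i(\xi)=\frac{\chi(h_i^{-1}\cdot\xi)}{\sum_j\chi(h_j^{-1}\cdot\xi)}\qquad(\xi\in O).$$
With $\alpha=\frac12-\frac1q$ and $\varphi(D)f=\mathcal F^{-1}(\varphi\hat f)$, define
$$\|f\|=\Big\|\big(|\det h_i|^{\alpha}\,\|\varphi_i(D)f\|_p\big)_i\Big\|_{\ell^q}.\tag{3}$$

For $1\le p,q\le\infty$, this is equivalent to the norm of $\mathrm{Co}(L^{p,q}(\mathbb R^d\rtimes H))$, by [FV] in the irreducible case and [FvV] in general. For irreducibly admissible groups the equivalence holds for all $0<p,q\le\infty$ ([Vo1, Theorem 4.6.3], quoted as [FK, Theorem 2.13]). We therefore take (3) as the definition. The argument in Section 2.2 also shows that it is independent of the choices, up to equivalence.

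We use three facts.

**(P)** *Let $B\subset O$ be compact. For $h\in H$, the number of $i$ with $h\cdot B\cap h_i\cdot Q\neq\emptyset$ is bounded independently of $h$. For these $i$, the element $h_i^{-1}h$ lies in a fixed compact set.*

The second statement is properness. The first follows from it because the sets $h_iW$ are disjoint.

**(M)** *Let $B\subset\mathbb R^d$ be compact. Then $\|\varphi_i(D)f\|_p\lesssim\|f\|_p$, uniformly in $i$, whenever $\operatorname{supp}\hat f\subset h_i\cdot B$.*

Indeed, by (P) the functions $\xi\mapsto\varphi_i(h_i\cdot\xi)$ are supported in $Q$ and bounded in every $C^k$. Change variables, and apply Young's inequality if $p\ge1$, or its band-limited version [Tr, §1.5.1] if $p<1$.

**(L)** *Let $B\subset O$ be compact. Then $\|f\|\asymp|\det h|^\alpha\|f\|_p$, uniformly in $h\in H$, whenever $\operatorname{supp}\hat f\subset h\cdot B$.*

By (P), only boundedly many terms in (3) are nonzero, and their weights are comparable to $|\det h|^\alpha$. The upper bound follows from (M). The lower bound follows from $f=\sum_i\varphi_i(D)f$.

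For the rest of this section the two pairs are $(H,O)$ and $(H',O')$, and objects belonging to the second carry primes. The implication (a)⇒(b) is trivial.

### 2.2 Proof of (c)⇒(a)

Choose a compact $\Omega\subset J(O)$ with $H\subset H'\Omega$ and $H'\subset H\Omega$. Each $h_i\cdot Q$ lies in an $H'$-translate of the compact set $\Omega\cdot Q\subset O$.

Write $i\leftrightarrow j$ if $h_i\cdot Q$ meets $h'_j\cdot Q'$. By (P), each $i$ is related to boundedly many $j$, and for these $h_i^{-1}h_j'$ lies in a fixed compact set. By symmetry, each $j$ is related to boundedly many $i$.

Since $\varphi_i=\sum_{j\leftrightarrow i}\varphi_i\varphi_j'$, fact (M) gives
$$|\det h_i|^\alpha\|\varphi_i(D)f\|_p\lesssim\sum_{j\leftrightarrow i}|\det h_j'|^\alpha\|\varphi_j'(D)f\|_p.$$
Taking $\ell^q$ norms gives $\|f\|\lesssim\|f\|'$. The reverse inequality follows by symmetry.

### 2.3 Proof of (b)⇒(c)

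Choose $r>0$ so small that the closed $r$-neighbourhoods $C_+$ of $C$ and $C'_+$ of $C'$ lie in $O$ and $O'$ respectively. Put
$$F=\{g\in H':g\cdot C'_+\cap Q'\ne\emptyset\},\qquad\Lambda=F^{-1}F.$$
The set $\Lambda$ is compact and symmetric and contains the identity. If $g_1,g_2\in H'$ and $g_1^{-1}g_2\notin\Lambda$, then no set $h_j'\cdot Q'$ meets both $g_1\cdot C'_+$ and $g_2\cdot C'_+$.

Fix $h\in H$ and $c\in C$, and consider the open ellipsoid $\mathcal E=h\cdot B(c,r)$. All constants below are independent of $h$ and $c$.

**Step 1.** *There is $n_0$ with the following property. If $g_1,\dots,g_n\in H'$ satisfy $g_a\cdot C'\cap\mathcal E\ne\emptyset$ for all $a$, and $g_a^{-1}g_b\notin\Lambda$ for $a\neq b$, then $n\le n_0$.*

Pick $\xi_a\in\mathcal E\cap g_a\cdot C'$. Choose $\theta$ with $\|\theta\|_p=1$ and $0\le\hat\theta\in C_c^\infty$, with support so small that
$$\xi_a+\operatorname{supp}\hat\theta\subset\mathcal E\cap g_a\cdot C'_+\quad\text{for all }a.$$
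For signs $\epsilon_a$ and points $y_a\in\mathbb R^d$, put
$$f_a(x)=\epsilon_ae^{2\pi i\langle\xi_a,x\rangle}\theta(x-y_a),\qquad f=\sum_af_a.$$

By (L) and (b),
$$\|f_a\|'\asymp|\det h|^\alpha,\qquad\|f\|'\asymp|\det h|^\alpha\|f\|_p.$$
Each $\varphi_j'(D)$ annihilates all but at most one $f_a$. So $\|f\|'$ is the $\ell^q$ norm of the sequence $(\|f_a\|')_a$. Hence
$$\|f\|_p\asymp n^{1/q},$$
with constants independent of all the choices.

Moving the $y_a$ far apart gives $n^{1/p}\asymp n^{1/q}$. Now take all $y_a=0$. If $p<\infty$, averaging $\|f\|_p^p$ over the signs and using Khintchine's inequality gives $n^{1/2}\asymp n^{1/q}$. If $p=\infty$, taking all $\epsilon_a=1$ gives $\|f\|_\infty=f(0)=n$, so $n\asymp n^{1/q}$. Since $(p,q)\ne(2,2)$, these relations bound $n$.

**Step 2.** *We have $O=O'$.*

Take a maximal family as in Step 1. It is nonempty because $O'$ is dense. Every point of $\mathcal E\cap O'$ lies in $g\cdot C'$ for some $g\in H'$, and by maximality $g\in g_a\Lambda$ for some $a$.

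Thus the sets $g_a\cdot B_0$ cover $\mathcal E\cap O'$, where $B_0=\Lambda\cdot C'$ is a compact subset of $O'$. Their union is closed and $O'$ is dense, so
$$\mathcal E\subset\bigcup_{a=1}^n g_a\cdot B_0\subset O'.$$
As $h$ and $c$ were arbitrary, $O\subset O'$. By symmetry, $O=O'$.

**Step 3.** *We have $H\sim H'$.*

The closed sets $g_a\cdot B_0$ cover the connected set $\mathcal E$, and each of them meets it. So their intersection graph is connected. Put
$$\Lambda_1=\{g\in H':g\cdot B_0\cap B_0\neq\emptyset\},\qquad B_1=\Lambda_1^{n_0}\cdot B_0.$$
Then $g_1^{-1}g_a\in\Lambda_1^{n_0}$ for all $a$, so $\mathcal E\subset g_1\cdot B_1$. The set $B_1$ is a fixed compact subset of $O'$.

Suppose that $h\cdot c=h'\cdot c'$ with $h'\in H'$ and $c'\in C'$. Then $c'\in h'^{-1}g_1\cdot B_1$, so by properness $h'^{-1}g_1$ lies in a fixed compact set. Therefore $h'^{-1}h\cdot B(c,r)$ has uniformly bounded diameter. This bounds the operator norm of $(h'^{-1}h)^{-\top}$.

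By symmetry the norm of the inverse is bounded too. So $h'^{-1}h$ lies in a fixed compact subset of $GL$. Since $O=O'$, every $h\in H$ and every $h'\in H'$ occurs in such an equation. This proves Theorem A. ∎

## 3. Triangular groups at bounded distance

We use the following standard facts. A triangular group is closed and simply connected, equals the exponential of its Lie algebra, and has no nontrivial compact subgroup. Its Lie algebra has a complete flag of ideals. By Lie's theorem, a solvable Lie algebra spanned by matrices with real spectrum is triangular.

We also use the conjugacy theorem of Mostow and Vinberg [Mo, Vi]:

> Let $\mathfrak s=\mathfrak k+\mathfrak a+\mathfrak n$ be an Iwasawa decomposition of a real semisimple Lie algebra. Every subalgebra whose adjoint action on $\mathfrak s$ is triangularizable over $\mathbb R$ is conjugate, by an inner automorphism, to a subalgebra of $\mathfrak a+\mathfrak n$.

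**Lemma 3.1.** *Let $L\le GL$ be generated by triangular groups, and let $\mathfrak l$ be its Lie algebra. Choose Levi and Iwasawa decompositions $\mathfrak l=\mathfrak s\ltimes\mathfrak r$ and $\mathfrak s=\mathfrak k+\mathfrak a+\mathfrak n$. Put $\mathfrak p=\mathfrak a+\mathfrak n+\mathfrak r$, and let $K,P$ be the connected groups of $\mathfrak k,\mathfrak p$. Then:*

1. *$P$ is triangular, $K$ is compact, and $L=KP$ is closed.*
2. *Every triangular subgroup of $L$ is conjugate in $L$ to a subgroup of $P$.*
3. *$\dim\mathfrak p=\dim\mathfrak l-\nu(\mathfrak l)$.*

*Proof.* The group $L$ is the connected Lie subgroup whose Lie algebra is generated by the given triangular algebras.

Let $W$ be a composition factor of the $\mathfrak l$-module $\mathbb C^d$. The radical $\mathfrak r$ acts on $W$ by scalars. The trace on $W$ is a Lie algebra homomorphism $\mathfrak l\to\mathbb C$. It is real on the generators, hence on all of $\mathfrak l$. So these scalars are real, and the elements of $\mathfrak r$ have real spectrum.

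The elements of $\mathfrak a$ and $\mathfrak n$ have real spectrum in every representation of $\mathfrak s$. Hence the solvable algebra $\mathfrak p$ is triangular. A connected linear semisimple group has finite centre, so $K$ is compact. The Levi and Iwasawa decompositions give $L=KP$, which is closed.

For (2), apply the Mostow–Vinberg theorem to the image of the triangular algebra in $\mathfrak l/\mathfrak r\cong\mathfrak s$.

For (3), note that $\mathfrak l=\mathfrak k\oplus\mathfrak p$, and that $\operatorname{tr}(X^2)$ is negative definite on $\mathfrak k$ and nonnegative on $\mathfrak p$. Hence $\nu(\mathfrak l)=\dim\mathfrak k$. ∎

**Lemma 3.2.** *Let $T\le P$ be triangular groups, and let $X\in\mathfrak p$. If $\exp(\mathbb RX)\subset\Omega T$ for a compact $\Omega$, then $X\in\mathfrak t$.*

*Proof.* We use induction on $\dim P$. We may assume that $T\neq P$ and $\Omega\subset P$.

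Take a complete flag of ideals $(\mathfrak p_j)$ in $\mathfrak p$, and the least $j$ with $\mathfrak t+\mathfrak p_j=\mathfrak p$. Then $\mathfrak p'=\mathfrak t+\mathfrak p_{j-1}$ is a subalgebra of codimension one, and
$$\mathfrak p/\mathfrak p_{j-1}=(\mathfrak p_j/\mathfrak p_{j-1})\rtimes(\mathfrak p'/\mathfrak p_{j-1}).$$
By simple connectedness, $P/P_{j-1}\cong\mathbb R\rtimes(P'/P_{j-1})$. So $P/P'$ is a real line on which $P$ acts affinely, with the identity coset at $0$.

The orbit $y(s)=\exp(sX)P'$ solves an equation $y'=ay+b$ with $y(0)=0$ and $a,b\in\mathbb R$. By hypothesis it is bounded on all of $\mathbb R$, which forces $b=0$. Thus $X\in\mathfrak p'$, and the induction hypothesis applies to $T\le P'$. ∎

**Theorem 3.3.** *Let $J\le GL$ be closed, and let $T\le J$ be triangular. Let $\mathcal T$ be the set of triangular groups $T'\le J$ with $T'\sim T$, and let $M$ be the group they generate. Then $M$ is closed and connected, and $T$ is cocompact in $M$.*

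*Moreover, $\mathfrak t=\mathfrak a+\mathfrak n+\mathfrak r$ for suitable Levi and Iwasawa decompositions of $\mathfrak m$. If $\mathfrak n=0$, then $M=T$.*

*Proof.* Suppose that $G\le J$ and $G\sim T$. For $g\in G$ and $T'\in\mathcal T$ we have $gT'g^{-1}\sim gGg^{-1}=G\sim T$. Thus
$$\text{every subgroup }G\le J\text{ with }G\sim T\text{ permutes }\mathcal T\text{ and normalizes }M.\tag{4}$$
In particular, $\mathcal T$ is stable under conjugation by $M$.

Apply Lemma 3.1 to $M$. It shows that $M=KP$ is closed. After conjugating the decompositions we have $T\le P$. We must prove that $\mathfrak t=\mathfrak p$.

**Step 1: a closure property.** If $T_1,T_2\in\mathcal T$, then $T_1\subset\Omega T_2$ for a compact $\Omega$, and so $T_1T_2\subset\Omega T_2$. Iterating, every finite product $T_1\cdots T_k$ of members of $\mathcal T$ lies in $\Omega'T$ for some compact $\Omega'$. Lemma 3.2 now gives:

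> (∗) If $X\in\mathfrak p$ and $\exp(\mathbb RX)$ lies in a finite product of members of $\mathcal T$, then $X\in\mathfrak t$.

In particular,
$$\operatorname{Ad}(m)\mathfrak t\cap\mathfrak p\subset\mathfrak t\qquad(m\in M).\tag{5}$$
Each member of $\mathcal T$ has an $M$-conjugate in $P$, and this conjugate lies in $T$ by (∗). Therefore
$$\text{no proper ideal of }\mathfrak m\text{ contains }\mathfrak t.\tag{6}$$

**Step 2: the radical.** By (5), $\mathfrak t$ is an ideal of $\mathfrak p$, and $\mathfrak r_0=\mathfrak t\cap\mathfrak r$ is an ideal of $\mathfrak m$. Hence $[\mathfrak t,\mathfrak r]\subset\mathfrak r_0$. So the kernel of the representation of $\mathfrak m$ on $\mathfrak r/\mathfrak r_0$ contains $\mathfrak t$. By (6),
$$[\mathfrak m,\mathfrak r]\subset\mathfrak r_0.\tag{7}$$

**Step 3: a root vector in each simple factor.** Let $\mathfrak s_i=\mathfrak k_i+\mathfrak a_i+\mathfrak n_i$ be a simple ideal of $\mathfrak s$. By (6), some $X\in\mathfrak t$ has nonzero component $X_i$ in $\mathfrak s_i$. This component lies in $\mathfrak a_i+\mathfrak n_i$.

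The algebra $\mathfrak a_i+\mathfrak n_i$ has trivial centre, so it contains an element $Y$ with $[Y,X_i]\ne0$. We have $[Y,X]\in\mathfrak t$, and $[Y,X]-[Y,X_i]\in\mathfrak r_0$ by (7). Thus
$$0\ne[Y,X_i]\in\mathfrak t\cap\mathfrak n_i.$$
The space $\mathfrak t\cap\mathfrak n_i$ is invariant under $\operatorname{ad}\mathfrak a_i$. It therefore contains a restricted root vector $X_+\neq0$.

**Step 4: all of $\mathfrak a_i+\mathfrak n_i$.** Complete $X_+$ to an $\mathfrak{sl}_2$-triple $(X_+,X_0,X_-)$ in $\mathfrak s_i$ with $X_0\in\mathfrak a_i$ [Kn, Proposition 6.52]. The triple integrates to a homomorphism $SL(2,\mathbb R)\to M$.

Let $U^+$ and $U^-$ be the upper and lower unipotent subgroups of $SL(2,\mathbb R)$. The image of $U^+$ lies in $T$. Since $U^-$ is conjugate to $U^+$, its image lies in an $M$-conjugate of $T$. Gaussian elimination gives
$$SL(2,\mathbb R)=U^+U^-U^+U^-.$$
Hence (∗) yields $X_0\in\mathfrak t$.

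So $\mathfrak t\cap\mathfrak a_i$ is nonzero. By (5) it is invariant under the Weyl group, which acts irreducibly on $\mathfrak a_i$ because $\mathfrak s_i$ is simple. Therefore $\mathfrak a_i\subset\mathfrak t$, and then $\mathfrak n_i=[\mathfrak a_i,\mathfrak n_i]\subset\mathfrak t$.

**Step 5: conclusion.** We have shown that $\mathfrak t=\mathfrak a+\mathfrak n+\mathfrak r_0$. By (7), $\mathfrak s+\mathfrak r_0$ is an ideal of $\mathfrak m$, and it contains $\mathfrak t$. By (6), $\mathfrak r_0=\mathfrak r$. Thus $T=P$ and $M=KT$.

If $\mathfrak n=0$, then $\mathfrak a=0$ as well. So $\mathfrak t=\mathfrak r$ is an ideal, and (6) gives $M=T$. ∎

## 4. Proofs of Theorems B and C

**Lemma 4.1.** *Let $(H,O)$ be admissible, and let $G\le J(O)$ satisfy $G\sim H$.*

1. *If $G$ is closed, then $(G,O)$ is admissible and coorbit equivalent to $(H,O)$.*
2. *Every connected subgroup $E\le GL$ that normalizes $G$ lies in $J(O)$.*

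*Proof.* Choose a compact $\Omega\subset J(O)$ with $H\subset G\Omega$ and $G\subset H\Omega$. Then $O=G\cdot C_1$, where $C_1=\Omega\cdot C$ is a compact subset of $O$.

(1) Let $B\subset O$ be compact. Suppose that $g=h\omega\in G$, with $h\in H$ and $\omega\in\Omega$, and that $g\cdot B$ meets $B$. Then $h\cdot(\Omega\cdot B)$ meets $B$. So $h$, and hence $g$, lies in a fixed compact set. Thus $G$ acts properly. Equivalence follows from Theorem A.

(2) For $e\in E$ near the identity we have $e^{\pm1}\cdot C_1\subset O$. Hence
$$e^{\pm1}\cdot O=G\cdot(e^{\pm1}\cdot C_1)\subset O.$$
So $E\cap J(O)$ is an open subgroup of the connected group $E$, and equals $E$. ∎

From now on, $H$ has finitely many components.

**Lemma 4.2.** *A shadow $\mathfrak t$ is a triangular Lie algebra. Its group $T$ satisfies $T\le J(O)$ and $T\sim H$.*

*Proof.* Let $B$ be the connected group of $\mathfrak b$. By the Levi and Iwasawa decompositions, $H^0=KB$ with $K$ compact. Hence $B\sim H$.

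Since $\mathfrak c$ is nilpotent, $\mathbb C^d$ is a direct sum of generalized weight spaces for real-linear forms $\lambda:\mathfrak c\to\mathbb C$. For $X\in\mathfrak c$, the matrix $X_e$ acts on the $\lambda$-space as the scalar $i\operatorname{Im}\lambda(X)$. So $\mathfrak e=\{X_e:X\in\mathfrak c\}$ is an abelian Lie algebra, and $E=\exp\mathfrak e$ has compact closure.

On the generalized $\mu$-eigenspace of $\operatorname{ad}X$, the operator $\operatorname{ad}X_e$ acts as $i\operatorname{Im}\mu$. It is therefore a real polynomial in $\operatorname{ad}X$ without constant term. Hence $[\mathfrak e,\mathfrak b]\subset[\mathfrak b,\mathfrak b]$.

As $\mathfrak c$ is a Cartan subalgebra, $\mathfrak b=\mathfrak c+[\mathfrak b,\mathfrak b]$. It follows that $\mathfrak b+\mathfrak e=\mathfrak t+\mathfrak e$ is a solvable Lie algebra with derived algebra $[\mathfrak b,\mathfrak b]$. Both $\mathfrak b$ and $\mathfrak t$ contain the derived algebra, so both are ideals. Consequently $BE=TE$, and so $T\sim B\sim H$.

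The elements of $[\mathfrak b,\mathfrak b]$ are nilpotent, and each $X-X_e$ has real spectrum. So $\mathfrak t$ is triangular.

Finally, $E$ is connected and normalizes $B$. By Lemma 4.1(2), $E\le J(O)$. Hence $T\subset BE\subset J(O)$. ∎

### Proof of Theorem B

By Lemma 4.2, $H^\sharp$ is the group $M$ of Theorem 3.3, taken for $J=J(O)$ and the group $T$ of any shadow. Thus $H^\sharp$ is closed and connected, and $H^\sharp\sim T\sim H$. Lemma 4.1(1) gives the first assertion.

*(a)⇔(b).* If (a) holds, Theorem A gives $O_1=O_2$ and $H_1\sim H_2$. The two cores are then generated by the same groups. Conversely, (b) gives $H_1\sim H_1^\sharp=H_2^\sharp\sim H_2$, and Theorem A applies.

For (c), let $L$ be the group generated by $T_1$ and $T_2$. By Lemma 3.1, each $T_i$ lies in a triangular group $P_i$ that is cocompact in $L$ and has dimension $\dim\mathfrak l-\nu(\mathfrak l)$.

*(c)⇒(a).* The dimensions force $T_i=P_i$. Hence $H_1\sim T_1\sim L\sim T_2\sim H_2$, and Theorem A applies.

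*(b)⇒(c).* The group $L$ lies in the common core, in which $T_i$ is cocompact. So $P_i\subset\Omega T_i$ for a compact $\Omega$. Lemma 3.2 gives $P_i=T_i$.

It remains to show that equal cores imply $O_1=O_2$ for irreducibly admissible groups. Let $M$ be the common core. By (4), $H_1^0$ normalizes $M$. Lemma 4.1(2), applied to $(H_2,O_2)$ and $G=M$, shows that $H_1^0$ preserves $O_2$.

Every $H_1^0$-orbit in $O_1$ is open. It therefore meets the dense set $O_2$, and so lies in $O_2$. Thus $O_1\subset O_2$, and equality follows by symmetry. ∎

### Proof of Theorem C

Put $M=H^\sharp$, and let $\mathcal N$ be its normalizer in $GL$.

(i) A change of variables in (3) shows that the norm of $f\circ g^{-1}$ for the pair $(gHg^{-1},g\cdot O)$ is equivalent to the norm of $f$ for $(H,O)$. So $g\in\mathcal S(H,O)$ if and only if these two pairs are coorbit equivalent.

The core of the conjugate pair is $gMg^{-1}$. By Theorem B, therefore,
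$$\mathcal S(H,O)=\mathcal N\cap J(O),$$
and $\mathcal S(H,O)=\mathcal N$ in the irreducible case.

The group $\mathcal N=\{g:g\mathfrak mg^{-1}=\mathfrak m\}$ is real algebraic, so it has finitely many components. By Lemma 4.1(2), $\mathcal N^0\le J(O)$. Hence $\mathcal S(H,O)$ is a union of components of $\mathcal N$.

(ii) Write $\mathcal S=\mathcal S(H,O)$. The Lie group $\mathcal S/M$ has finitely many components. In such a group, every compact subgroup lies in a maximal compact subgroup, and all maximal compact subgroups are conjugate [Ho, Chapter XV].

Suppose that $(H',O)$ is coorbit equivalent to $(H,O)$. Then $H'\sim M$ by Theorem A, so $H'\le\mathcal S$ by (4). The image of $H'$ in $\mathcal S/M$ has compact closure. This applies in particular to $H'=H$.

Choose a maximal compact subgroup of $\mathcal S/M$ containing the image of $H$, and let $H^{\max}$ be its preimage. Then $H^{\max}\sim M$, so $(H^{\max},O)$ is admissible by Lemma 4.1.

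For $H'$ as above, the conjugacy theorem gives $g\in\mathcal S$ with $gH'g^{-1}\le H^{\max}$. This subgroup is cocompact, because
$$gH'g^{-1}\sim gMg^{-1}=M\sim H^{\max}.$$
Conversely, if $gH'g^{-1}$ is cocompact in $H^{\max}$ for some $g\in\mathcal S$, then $H'\sim g^{-1}Mg=M\sim H$. Theorem A finishes the proof. ∎

## 5. Proof of Theorem D

Put $M=H^\sharp$ and $T=\exp\mathfrak t$. Use the decompositions of $\mathfrak m$ from Theorem 3.3, so that $\mathfrak t=\mathfrak a+\mathfrak n+\mathfrak r$. It suffices to show that $\mathfrak n=0$.

**The case of nilpotent $\mathfrak t$.** Here $\mathfrak n=[\mathfrak a,\mathfrak n]$ forces $\mathfrak n=0$.

**The case $d\le3$.** If $\mathfrak n\ne0$, there is a nontrivial homomorphism $SL(2,\mathbb R)\to M$. The resulting dual representation is $\mathbb R^2$, $\mathbb R^2\oplus\mathbb R$, or the adjoint representation.

In the first two cases, every vector has noncompact stabilizer in $M$. In the third, this holds on the open set of hyperbolic elements. Each case contradicts the properness of the action of $M$ on the dense set $O$.

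**The case $\dim\mathfrak t=d$.** Take a basis $X_1,\dots,X_d$ of $\mathfrak t$, and put
$$\Delta(\xi)=\det(X_1^\top\xi,\dots,X_d^\top\xi).$$
Then $\Delta(\xi)\ne0$ exactly when the orbit $T\cdot\xi$ is open.

Stabilizers in $T$ of points of $O$ are compact, hence trivial. So all $T$-orbits in $O$ are open. Conversely, an open $T$-orbit meets $O$ and hence lies in $O$. Thus $\{\Delta=0\}=\mathbb R^d\setminus O$, and this set is $M$-invariant.

Direct calculation gives
$$\Delta(t\cdot\xi)=(\det t)^{-1}\big(\det\operatorname{Ad}(t)|_{\mathfrak t}\big)^{-1}\Delta(\xi)\qquad(t\in T).\tag{8}$$
We will show that $\Delta$ is a semi-invariant of all of $M$. This needs an argument, since a real polynomial is not determined by its real zeros.

*Claim: every irreducible real factor $u$ of $\Delta$ divides every real polynomial that vanishes on the real zeros of $u$.*

Since $T$ is connected, $u$ is a semi-invariant of $T$, say with character $\chi$. Two semi-invariants with the same character are proportional, because $T$ has an open orbit.

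Choose linear coordinates $x_1,\dots,x_d$ such that $x_k(t\cdot\xi)$ equals $\lambda_k(t)x_k(\xi)$ plus a linear combination of $x_1(\xi),\dots,x_{k-1}(\xi)$. Let $x_k$ be the last variable occurring in $u$, and let $m\ge1$ be the degree of $u$ in $x_k$.

By the chain rule, $\partial_k^ju$ is a semi-invariant with character $\chi\lambda_k^{-j}$. Hence the nonzero polynomials
$$u\,(\partial_k^mu)^{m-1}\qquad\text{and}\qquad(\partial_k^{m-1}u)^m$$
have the same character, and are proportional. So $u$ divides $\partial_k^{m-1}u$, which forces $m=1$. Thus $u=ax_k+b$, where $a\neq0$ and $b$ are polynomials independent of $x_k$.

Let $F$ vanish on the real zeros of $u$. Division in $x_k$ gives $a^nF=wu+v$, with $v$ independent of $x_k$. Wherever $a\ne0$ we may set $x_k=-b/a$, which shows that $v=0$. Since $u$ does not divide $a$, it divides $F$. This proves the claim.

For $g\in M$, the polynomial $\Delta(g^{-1}\cdot\xi)$ vanishes on $\{\Delta=0\}$. By the claim it is divisible by $u$. Equivalently, $u(g\cdot\xi)$ divides $\Delta$.

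So $M$ permutes the finitely many lines spanned by the irreducible factors of $\Delta$. Being connected, it fixes each of them. Hence $\Delta$ is a semi-invariant of $M$, and is invariant under the semisimple Levi subgroup.

Differentiating (8) along $Y\in\mathfrak a$ now gives
$$0=\operatorname{tr}Y+\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak t})=\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak n}).$$
The second equality holds because $\mathfrak s$ acts with trace zero on $\mathbb R^d$ and on $\mathfrak r$. Taking $Y$ in the positive Weyl chamber shows that $\mathfrak n=0$.

**The consequences.** We apply the last assertion of Theorem B.

(i) Here $\mathfrak t=\mathfrak h$. The group $H^0$ acts freely on $O$ with open orbits, so $\dim\mathfrak t=d$. Hence $H^\sharp=H^0$.

(ii) The shadow of an abelian algebra is abelian. So in both cases $H^\sharp=\exp\mathfrak t$.

(iii) A generalized shearlet dilation group is upper triangular and satisfies $H=H^0\cup(-H^0)$ [FK, §5.1]. So (iii) follows from (i). ∎

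## 6. Examples and two corrections

**6.1 Shearlet groups.** Theorem 5.9 of [FK] states that two shearlet groups are coorbit equivalent if and only if they have the same scaling subgroup and their shearing subgroups are conjugate in a way compatible with it. Theorem D(iii) strengthens the necessity of this condition and shows that it is not sufficient. The sufficiency proof in [FK] identifies the map between the groups with the given conjugation, and the two need not agree.

The example in [FK, §6.3] can be checked directly. Put
$$s_c(t_2,t_3,t_4)=\begin{pmatrix}1&t_2&t_3&t_4\\0&1&t_2&t_3-ct_2\\0&0&1&t_2\\0&0&0&1\end{pmatrix},\qquad H_{(c)}=\mathbb R^*\,s_c(\mathbb R^3).$$
There, $H_{(0)}$ and $H_{(2)}$ are asserted to be coorbit equivalent. However, for every $h\in H_{(0)}$, the upper triangular matrix $g=h^{-1}s_2(t,0,0)$ satisfies
$$(g_{13}-g_{24})/g_{11}=2t.$$
So $H_{(2)}\not\subset H_{(0)}\Omega$ for any compact $\Omega$. By Theorem A, the two groups are not coorbit equivalent.

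**6.2 The core can be larger than the shadow.** Identify $\mathbb R^4$ with the real $2\times2$ matrices. Let $H_1$ consist of the maps $x\mapsto bxk$, where $k$ is orthogonal and $b$ is upper triangular with positive diagonal. Define $H_2$ in the same way with $b$ lower triangular.

By Gram–Schmidt, both groups are irreducibly admissible, and $O$ is the set of invertible matrices. Their shadows are the upper and lower triangular algebras, acting on the left. These generate $\mathfrak l\cong\mathfrak{gl}(2,\mathbb R)$, with $\nu(\mathfrak l)=1$.

The test in Theorem B reads $3=3=4-1$. So the groups are coorbit equivalent, although their shadows differ. The bound $d\le3$ in Theorem D is therefore sharp.

**6.3 Bounded distance alone does not suffice.** Let the dual action be $\xi\mapsto b\xi b^\top$ on complex symmetric $2\times2$ matrices, with $b$ ranging over the lower, or the upper, triangular subgroup of $GL(2,\mathbb C)$.

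Both groups are irreducibly admissible. Both are cocompact in the image of $GL(2,\mathbb C)$, so they are at bounded distance. Their open orbits are $\{\xi_{11}\det\xi\ne0\}$ and $\{\xi_{22}\det\xi\ne0\}$. Thus the condition $O_1=O_2$ cannot be dropped from Theorem A(c), even for irreducibly admissible groups.

**6.4 Why $O$ is part of the data.** Let $H\cong(0,\infty)^2$ have dual action $(x,y,z)\mapsto(ax,by,abz)$. On
$$O_1=\{x\ne0,\ (y,z)\ne0\},$$
use the coordinates $(x,y,w)$ with $w=z/x$. The action becomes $(x,y,w)\mapsto(ax,by,bw)$ on $\mathbb R^*\times(\mathbb R^2\setminus\{0\})$, which is proper and cocompact. By symmetry, the same holds on
$$O_2=\{y\neq0,\ (x,z)\ne0\}.$$

So one group can have two essential frequency supports, and by Theorem A they give different coorbit spaces. This contradicts the uniqueness statement in [FvVV, §2.2, arXiv version]. Its proof uses that the action on the union of two supports is again proper, which fails here. None of our arguments uses that statement.
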